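\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref,a4wide}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{org}{Organization}
\newtheorem*{conv}{Conventions and notation}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
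\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Mod}{\mathsf{mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\DeclareMathOperator{\Sub}{\mathsf{Sub}}
\numberwithin{equation}{section}

\begin{document}
\title[The second brick-Brauer--Thrall conjecture modulo one brick]
{ICE-closed subcategories and the second\\ brick-Brauer--Thrall conjecture modulo one brick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The second brick-Brauer--Thrall conjecture predicts that an algebra with infinitely many bricks, or equivalently with infinitely many ICE-closed subcategories, has infinitely many bricks of one dimension. We prove, for every finite-dimensional algebra over an algebraically closed field, that this holds once the maps factoring through direct sums of a single brick are ignored. More precisely, if the conjecture fails, then there are infinitely many bricks $B$ for which $\dim\Ext^1(X,B)$ grows at least linearly in $\dim X$ along a sequence of bricks $X$ with $\Hom(B,X)=0$. The same holds inside every doubly functorially finite ICE-closed subcategory. In particular, each such subcategory satisfies the conjecture or is wild.
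\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\Lambda$ be a finite-dimensional algebra over an algebraically closed field $k$. Enomoto \cite{En} introduced the \emph{ICE-closed} subcategories of $\Mod\Lambda$, those closed under images, cokernels and extensions. For a Dynkin quiver he classified them by rigid modules and counted them. Enomoto and Sakai \cite{ES} extended the classification to the \emph{doubly functorially finite} ICE-closed subcategories over arbitrary algebras. When $\Lambda$ has finitely many bricks, this covers all ICE-closed subcategories, and there are finitely many of them.

The main open problem is to understand what makes this finiteness fail. For quivers, the cause is a one-parameter family of bricks. The \emph{second brick-Brauer--Thrall conjecture} \cite{Mou,STV} says that this is the cause in general: an algebra with infinitely many bricks should have infinitely many bricks of the same dimension. It is closely tied to Enomoto's conjecture on infinite semibricks \cite[Conjecture 5.12]{En2} and to Demonet's question on lattice points of the $g$-vector fan; see \cite{MPs,Pf}. It has been verified for particular classes, such as special biserial algebras \cite{STV} and skew-gentle algebras \cite{GL}.

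The closest general results are due to Mousavand and Paquette. They proved the conjecture for $E$-infinite algebras \cite{MP1}, and showed that an algebra with infinitely many bricks has infinitely many bricks which are not $\tau$-rigid \cite{MP2}. What remains is the $E$-finite case, in which general projective presentations have no parameters. Our main result makes no assumption on the algebra, and so covers this case too.

\begin{theoremi}[= Theorem \ref{thm:main}]\label{thm:A}
Let $\CC$ be $\Mod\Lambda$, or more generally a doubly functorially finite ICE-closed subcategory of $\Mod\Lambda$. If $\CC$ contains infinitely many bricks, then at least one of the following holds.
\begin{enumerate}
\item $\CC$ contains infinitely many bricks of the same dimension.
\item There are infinitely many bricks $B\in\CC$ with the following property: for some $c>0$, infinitely many bricks $X\in\CC$ satisfy
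\[
\Hom_\Lambda(B,X)=0\quad\text{and}\quad \dim\Ext^1_\Lambda(X,B)\geq c\dim X .
\]
\end{enumerate}
\end{theoremi}

Either condition forces infinitely many bricks, so Theorem \ref{thm:A} characterizes the finiteness of the set of ICE-closed subcategories (Corollary \ref{cor:finite}). It also produces families of modules. Write $[B]$ for the ideal of maps factoring through $\add B$.

\begin{theoremi}[= Corollary \ref{cor:family}]\label{thm:B}
Let $\CC$ be as in Theorem \ref{thm:A}, with infinitely many bricks but only finitely many of each dimension. Then there is a brick $B\in\CC$ such that, for every $n$, there is a fully faithful functor
\[
\Mod k\langle t_1,\dots,t_n\rangle\longrightarrow \CC/[B].
\]
Moreover, there is $c>0$ such that, for infinitely many $d$, the category $\CC$ contains a family of pairwise non-isomorphic $d$-dimensional indecomposable modules, depending on at least $cd$ parameters, in which every non-isomorphism between two members has rank at most $\dim B$.
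\end{theoremi}

Thus the conjecture holds for all algebras modulo one brick. It holds as stated for every subcategory $\CC$ as above which is not wild, even when $\Lambda$ itself is wild. \emph{We do not prove the conjecture in full}: we are unable to remove the brick $B$ from Theorem \ref{thm:B}. See Remark \ref{rem:limit}.

The proof rests on an inequality, Theorem \ref{thm:ineq}. If there are finitely many bricks of each dimension, then every module $M$ satisfies
\[
\dim\End M+\dim M\cdot\dim\Omega^2M\geq c\,(\dim M)^2
\]
for a fixed $c>0$. So large bricks have large second syzygies. Over a suitable factor algebra, we convert these into extensions between the bricks which label a chain of torsion classes.

\begin{org}
Section \ref{sec:2} contains the definitions and the main statement. The inequality is established in Section \ref{sec:3}, and the main theorem is deduced from it in Section \ref{sec:4}. Section \ref{sec:5} constructs the families and discusses the consequences.
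\end{org}

\begin{conv}
The field $k$ is algebraically closed. Modules are finite-dimensional right modules, counted up to isomorphism, and $D=\Hom_k(-,k)$. Subcategories are full and closed under isomorphisms. We write $\hom(M,N)$ and $\ext^1(M,N)$ for the dimensions of $\Hom_\Lambda(M,N)$ and $\Ext^1_\Lambda(M,N)$. Syzygies are taken in minimal projective resolutions. The symbols ${}^\perp(-)$ and $(-)^\perp$ refer to the vanishing of $\Hom$ only. The category $\Filt(X_1,\dots,X_i)$ consists of the modules having a filtration with factors among $X_1,\dots,X_i$.
\end{conv}

\section{Basic definitions and the main result}\label{sec:2}
Recall that a module $X$ is a \emph{brick} if $\End_\Lambda(X)=k$. A \emph{torsion class} is a subcategory closed under quotients and extensions. A \emph{wide subcategory} is one closed under kernels, cokernels and extensions.

\begin{definition}
Let $\CC$ be a subcategory of $\Mod\Lambda$.
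\begin{enumerate}
\item $\CC$ is \emph{brick-discrete} if it contains only finitely many bricks of each dimension.
\item $\CC$ is a \emph{doubly functorially finite ICE-closed subcategory} \cite{ES} if it is a functorially finite torsion class in a functorially finite wide subcategory of $\Mod\Lambda$.
\end{enumerate}
\end{definition}

Examples of the second notion are $\Mod\Lambda$, functorially finite torsion classes and functorially finite wide subcategories. Over a hereditary algebra, the categories $\mathsf{cok}\,U$ attached to rigid modules $U$ in \cite{En} are further examples.

\begin{theorem}\label{thm:main}
Let $\CC$ be a doubly functorially finite ICE-closed subcategory of $\Mod\Lambda$ which is brick-discrete and contains infinitely many bricks. Then there is a sequence $X_1,X_2,\dots$ of bricks in $\CC$ with the following properties.
\begin{enumerate}
\item $\Hom_\Lambda(X_l,X_i)=0$ whenever $l<i$.
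\item For infinitely many $l$ we have $\displaystyle\limsup_{i\to\infty}\frac{\ext^1(X_i,X_l)}{\dim X_i}>0$.
\end{enumerate}
\end{theorem}

The bricks $X_i$ are pairwise non-isomorphic by (1), so $\dim X_i\to\infty$. Theorem \ref{thm:A} follows by taking $B=X_l$.

\section{A quadratic inequality}\label{sec:3}
For $\theta=[P]-[Q]\in K_0(\proj\Lambda)$ and a module $Y$, put
\[
\theta(Y)=\hom(P,Y)-\hom(Q,Y),\qquad q(\theta)=\theta(P)-\theta(Q).
\]
The number $\theta(Y)$ is additive on short exact sequences in $Y$, and $q$ is an integral quadratic form. We extend both to $K_0(\proj\Lambda)\otimes\mathbb{R}$.

For a map $f\colon Q\to P$, let $E(f,Y)$ be the cokernel of $\Hom_\Lambda(f,Y)$. Then
\begin{equation}\label{eq:euler}
\theta(Y)=\hom(\coker f,Y)-\dim E(f,Y).
\end{equation}
The functor $E(f,-)$ preserves surjections, and $E(f,D\Lambda)\cong D(\Ker f)$.

We need the following theorem of Asai and Iyama; see also Fei \cite{Fei}.

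\begin{proposition}[{\cite[Theorem 4.3]{AI}}]\label{prop:AI}
Let $\theta=[P]-[Q]$, where $P$ and $Q$ have no common nonzero summand, and let $Y$ be a module.
\begin{enumerate}
\item If $\theta(Y')\geq0$ for all quotients $Y'$ of $Y$, then $\Hom_\Lambda(f,Y)$ is surjective for some $\ell\geq1$ and some $f\colon Q^\ell\to P^\ell$.
\item If $\theta(Y')\leq0$ for all submodules $Y'$ of $Y$, then $\Hom_\Lambda(f,Y)$ is injective for some $\ell\geq1$ and some $f\colon Q^\ell\to P^\ell$.
\end{enumerate}
\end{proposition}

The next fact is well known; compare \cite{Asai}.

\begin{lemma}\label{lem:top}
A torsion class which contains all brick quotients of a module $M$ contains $M$.
\end{lemma}
\begin{proof}
We use induction on $\dim M$, and may assume that $M$ is indecomposable and not a brick. Then $M$ has a nonzero nilpotent endomorphism $e$. By induction, $M/eM$ lies in the torsion class. Each $e^iM/e^{i+1}M$ is a quotient of $M/eM$, so $M$ lies in it as well.
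\end{proof}

Brick-discreteness enters through the following lemma. For $\TT=\Mod\Lambda$ it can also be deduced from \cite{MP1}. We need it for torsion classes, and prove it by a dimension count of the kind used by Schofield \cite{Sch}.

\begin{lemma}\label{lem:generic}
Let $\TT$ be a brick-discrete torsion class and $\theta=[P]-[Q]$. Let $U\subset\Hom_\Lambda(Q,P)$ be a non-empty open subset such that $\coker f$ is a nonzero object of $\TT$ for every $f\in U$. Then $\theta(\coker f)>0$ for some $f\in U$.
\end{lemma}
\begin{proof}
Let $\TT_\theta$ consist of the modules $M$ such that $\theta(M')>0$ for every nonzero quotient $M'$ of $M$. This is a torsion class, since $\theta$ is additive.

Fix a nonzero module $Y$ with $\theta(Y)\leq0$. We claim that the maps $f$ for which $Y$ is a quotient of $\coker f$ lie in a proper closed subset of $\Hom_\Lambda(Q,P)$. Consider the variety
\[
Z=\{(p,f)\in\Hom_\Lambda(P,Y)\times\Hom_\Lambda(Q,P)\mid p\text{ is surjective and }pf=0\}.
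\]
Its fibre over a surjection $p$ is $\Hom_\Lambda(Q,\Ker p)$. As $Q$ is projective, this has dimension $\hom(Q,P)-\hom(Q,Y)$. Hence
\[
\dim Z\leq\hom(Q,P)+\theta(Y)\leq\hom(Q,P).
\]
On the other hand, a non-empty fibre of $Z$ over $f$ is open in the nonzero vector space $\Hom_\Lambda(\coker f,Y)$, so it has positive dimension. Therefore the projection $Z\to\Hom_\Lambda(Q,P)$ is not dominant, which proves the claim.

There are finitely many bricks $S\in\TT$ with $\dim S\leq\dim P$ and $S\notin\TT_\theta$. For each of them, choose a nonzero quotient $Y_S$ with $\theta(Y_S)\leq0$. By the claim, there is $f\in U$ such that no $Y_S$ is a quotient of $\coker f$. Every brick quotient of $\coker f$ lies in $\TT$ and has dimension at most $\dim P$, so it must lie in $\TT_\theta$. Lemma \ref{lem:top} gives $\coker f\in\TT_\theta$, and hence $\theta(\coker f)>0$.
\end{proof}

To pass from real to integral vectors we use an elementary observation, familiar from the theory of Tits forms.

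\begin{lemma}\label{lem:rational}
A rational quadratic form $q$ attains its minimum on a non-empty rational polytope at a rational point.
\end{lemma}
\begin{proof}
Let $\theta$ be a point where the minimum is attained. Let $\Phi$ be the face containing $\theta$ in its relative interior, and $H$ the affine span of $\Phi$. The critical points of $q|_H$ form an affine subspace $L$ defined over $\mathbb{Q}$. It contains $\theta$, and $q$ is constant on it. Any rational point of $L$ close enough to $\theta$ lies in $\Phi$.
\end{proof}

\begin{theorem}\label{thm:ineq}
Let $N$ be a module such that the torsion class $\TT={}^\perp N$ is brick-discrete. Then there is $c>0$ such that every $M\in\TT$ satisfies
\[
\hom(M,M)+\dim M\cdot\dim\Omega^2M\geq c\,(\dim M)^2 .
\]
\end{theorem}
\begin{proof}
Suppose not. Then there are nonzero modules $M_i\in\TT$, of dimensions $d_i$, such that
\[
\hom(M_i,M_i)/d_i^2\to0\quad\text{and}\quad \varepsilon_i:=(\dim\Omega^2M_i)/d_i\to0 .
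\]
Take minimal projective presentations
\begin{equation}\label{eq:pres}
0\to\Omega^2M_i\to Q_i\xrightarrow{f_i}P_i\to M_i\to0
\end{equation}
and put $\theta_i=([P_i]-[Q_i])/d_i$. The module $P_i$ has at most $d_i$ indecomposable summands, and $Q_i$ has at most $d_i\dim\Lambda$. So the $\theta_i$ are bounded, and we may assume that they converge to a real vector $\theta$. There is also a constant $C$ with $|\theta_i(Y)|\leq C\dim Y$ for all $i$ and all modules $Y$.

We claim that $\theta$ has the following properties.
\begin{enumerate}[label=\upshape(\alph*)]
\item $\theta(D\Lambda)=1$.
\item $\theta(Y)\geq0$ for every quotient $Y$ of $D\Lambda$.
\item $\theta(Y)\leq0$ for every submodule $Y$ of $N$.
\item $q(\theta)\leq0$.
\end{enumerate}
For (a), we have $\theta_i(D\Lambda)=(\dim P_i-\dim Q_i)/d_i=1-\varepsilon_i$. For (b), the space $E(f_i,Y)$ is a quotient of $E(f_i,D\Lambda)\cong D\Omega^2M_i$, so $\theta_i(Y)\geq-\varepsilon_i$ by \eqref{eq:euler}. For (c), we have $\hom(M_i,Y)=0$, so $\theta_i(Y)\leq0$ by \eqref{eq:euler}. For (d), the sequence \eqref{eq:pres} and \eqref{eq:euler} give
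\[
q(\theta_i)=\frac{\theta_i(M_i)-\theta_i(\Omega^2M_i)}{d_i}\leq\frac{\hom(M_i,M_i)}{d_i^2}+C\varepsilon_i .
\]
Passing to the limit proves the claim.

The modules $Y$ in (b) and (c) have only finitely many dimension vectors. Hence (a), (b) and (c) define a rational polyhedron. Intersect it with a rational box containing $\theta$ and apply Lemma \ref{lem:rational}. After clearing denominators, we obtain an integral vector $\eta=[P]-[Q]$ which satisfies (b), (c), (d) and $\eta(D\Lambda)>0$.

Now apply Proposition \ref{prop:AI} to $D\Lambda$ and to $N$. Both of its conclusions persist under taking direct sums of copies of $f$. So after replacing $\eta$ by a positive multiple, the conditions
\[
\Hom_\Lambda(f,D\Lambda)\text{ is surjective},\qquad \Hom_\Lambda(f,N)\text{ is injective}
\]
each define a non-empty open subset of $\Hom_\Lambda(Q,P)$. Let $U$ be their intersection, which is non-empty. Every $f\in U$ is injective, and its cokernel lies in ${}^\perp N$ and has dimension $\eta(D\Lambda)>0$. By Lemma \ref{lem:generic}, some $f\in U$ satisfies
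\[
0<\eta(\coker f)=\eta(P)-\eta(Q)=q(\eta).
\]
This contradicts (d).
\end{proof}

\section{Proof of the main theorem}\label{sec:4}
We begin by turning second syzygies into extensions between bricks.

\begin{proposition}\label{prop:ext}
Let $N$ be a module such that ${}^\perp N$ is brick-discrete. Let $X_1,X_2,\dots$ be pairwise non-isomorphic bricks in ${}^\perp N$ such that $\UU_i=\Filt(X_1,\dots,X_i)$ is a torsion class for every $i$. Then there are $j\geq1$ and $c>0$ such that, for all large $i$,
\[
\sum_{l=1}^{j}\ext^1(X_i,X_l)\geq c\dim X_i .
\]
\end{proposition}
\begin{proof}
The ideals $\ann\UU_i$ form a descending chain, so they are equal to a fixed ideal $J$ for all $i\geq j$, for some $j$. Put $\ov\Lambda=\Lambda/J$. Every $X_i$ is a $\ov\Lambda$-module. The class $\UU_j$ contains a faithful $\ov\Lambda$-module, and a faithful module generates the injective modules. Hence $\UU_j$ contains $D\ov\Lambda$, and therefore also
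\[
Y=D\ov\Lambda/\soc D\ov\Lambda .
\]

Let $\ov N$ be the largest submodule of $N$ annihilated by $J$. Then ${}^\perp N\cap\Mod\ov\Lambda$ is the torsion class ${}^\perp\ov N$ of $\Mod\ov\Lambda$, and it is brick-discrete. Apply Theorem \ref{thm:ineq} to it, and write $\ov\Omega$ for syzygies over $\ov\Lambda$. Since $\hom(X_i,X_i)=1$ and $\dim X_i\to\infty$, there is $c_1>0$ with
\[
\dim\ov\Omega{}^2X_i\geq c_1\dim X_i\qquad\text{for all large }i.
\]
Dimension shifting and the minimality of the resolution give
\[
\Ext^1_{\ov\Lambda}(X_i,Y)\cong\Ext^2_{\ov\Lambda}(X_i,\soc D\ov\Lambda)\cong\Hom_{\ov\Lambda}(\ov\Omega{}^2X_i,\soc D\ov\Lambda).
\]
The last space is dual to the top of $\ov\Omega{}^2X_i$, so its dimension is at least $(\dim\ov\Omega{}^2X_i)/\dim\Lambda$. The first space embeds into $\Ext^1_\Lambda(X_i,Y)$.

Finally, $Y$ has a filtration with factors among $X_1,\dots,X_j$, say with $m$ factors. So for all large $i$,
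\[
\frac{c_1}{\dim\Lambda}\dim X_i\leq\ext^1(X_i,Y)\leq m\sum_{l=1}^j\ext^1(X_i,X_l).\qedhere
\]
\end{proof}

Sequences of this kind come from $\tau$-tilting theory. We recall the facts which we use.

\begin{proposition}\label{prop:tau}
Let $\UU$ be a functorially finite torsion class in $\Mod\Lambda$.
\begin{enumerate}
\item \cite{Sm,AIR} There is a module $V$ with $\UU^\perp=\Sub V$ which is cotilting, of injective dimension at most one, over $\Lambda/\ann(\UU^\perp)$. In particular $\UU={}^\perp V$.
\item \cite[Theorem 3.1]{DIJ} In the lattice of torsion classes, $\UU$ has finitely many upper covers, and they are functorially finite. Every torsion class which strictly contains $\UU$ contains one of them.
\item \cite[Section 3]{DIRRT} If $\UU'$ is an upper cover of $\UU$, then $\UU'\cap\UU^\perp=\Filt(X)$ for a brick $X$. Moreover, non-isomorphic bricks generate different torsion classes.
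\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:chain}
Let $\TT$ be a torsion class containing infinitely many bricks. Then there are functorially finite torsion classes $0=\TT_0\subsetneq\TT_1\subsetneq\cdots$ contained in $\TT$, and bricks $X_1,X_2,\dots$, such that
\[
\TT_i\cap\TT_j^\perp=\Filt(X_{j+1},\dots,X_i)\qquad\text{for all }0\leq j<i .
\]
\end{lemma}
\begin{proof}
Consider the chains of covers which start at $0$ and stay inside $\TT$, and suppose that none of them is infinite. By Proposition \ref{prop:tau}(2) and K\"onig's lemma, there are finitely many such chains. Given a torsion class $\UU\subset\TT$, we can extend a chain inside $\UU$ until it reaches $\UU$, again by Proposition \ref{prop:tau}(2). So $\TT$ contains only finitely many torsion classes, and hence finitely many bricks by Proposition \ref{prop:tau}(3). This is a contradiction.

Thus there is an infinite chain of covers $(\TT_i)$. Define $X_i$ by $\TT_i\cap\TT_{i-1}^\perp=\Filt(X_i)$. Let $M\in\TT_i\cap\TT_j^\perp$, and let $t_lM$ be its torsion submodule with respect to $\TT_l$. Then
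\[
0=t_jM\subset t_{j+1}M\subset\cdots\subset t_iM=M,
\]
and $t_lM/t_{l-1}M\in\TT_l\cap\TT_{l-1}^\perp$. This proves one inclusion. The other holds because $\TT_i\cap\TT_j^\perp$ is closed under extensions and contains $X_{j+1},\dots,X_i$.
\end{proof}

Proposition \ref{prop:ext} applied to this chain gives one index $l$ as in Theorem \ref{thm:main}(2). To obtain infinitely many, we apply it to each tail of the chain, after tilting.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Reduction to torsion classes.} Let $\CC$ be a functorially finite torsion class in a functorially finite wide subcategory $\WW$. There is an exact equivalence $\WW\simeq\Mod\Lambda'$ for a finite-dimensional algebra $\Lambda'$; see \cite[Section 4]{En}. It preserves $\Ext^1$, since $\WW$ is closed under extensions. It changes dimensions by a bounded factor, since both dimensions are comparable to the length in $\WW$. So we may assume that $\CC$ is a functorially finite torsion class in $\Mod\Lambda$. Write $\CC={}^\perp N$, using Proposition \ref{prop:tau}(1).

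Choose $\TT_i\subset\CC$ and $X_i$ as in Lemma \ref{lem:chain}. For $l<i$ we have $X_l\in\TT_{i-1}$ and $X_i\in\TT_{i-1}^\perp$, which proves (1). To prove (2), we fix $j\geq0$ and find a suitable index $l>j$.

\emph{Tilting.} Put $\FF=\TT_j^\perp$, and write $\FF=\Sub V$ as in Proposition \ref{prop:tau}(1). Let $\Gamma=\End_\Lambda(V)$ and $G=D\Hom_\Lambda(-,V)$. By the dual of the Brenner--Butler theorem \cite[Chapter VI]{ASS}, the functor $G$ restricts to an equivalence of exact categories from $\FF$ onto a functorially finite torsion class $\GG$ of $\Mod\Gamma$. Both categories are closed under extensions, so $G$ preserves $\Ext^1$ between objects of $\FF$.

Every $M\in\FF$ embeds into $V^{\hom(M,V)}$. Therefore
\begin{equation}\label{eq:dim}
\dim M\leq\dim V\cdot\dim GM\qquad(M\in\FF).
\end{equation}

We check the hypotheses of Proposition \ref{prop:ext} for the $\Gamma$-modules $GX_{j+1},GX_{j+2},\dots$. They are pairwise non-isomorphic bricks. Write $\GG={}^\perp N'$ for a $\Gamma$-module $N'$. We have $N\in\CC^\perp\subset\FF$, so
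\[
G(\CC\cap\FF)={}^\perp(N'\oplus GN).
\]
This class contains all $GX_i$ with $i>j$, and it is brick-discrete by \eqref{eq:dim}.

By Lemma \ref{lem:chain} and the exactness of the equivalence,
\[
\Filt(GX_{j+1},\dots,GX_i)=G(\TT_i\cap\FF).
\]
It remains to show that this class is closed under quotients. Let $M\in\TT_i\cap\FF$. A quotient of $GM$ lies in $\GG$, so it is given by a surjection $Gu\colon GM\to GM'$ for some map $u\colon M\to M'$ in $\FF$. Then $\Hom_\Lambda(u,V)$ is injective, which means that $\coker u\in{}^\perp V=\TT_j\subset\TT_i$. Since also $\im u\in\TT_i$, we get $M'\in\TT_i$, as required.

\emph{Conclusion.} By Proposition \ref{prop:ext}, there are $j'>j$ and $c>0$ such that, for all large $i$,
\[
\sum_{l=j+1}^{j'}\ext^1(X_i,X_l)\geq c\dim GX_i\geq\frac{c}{\dim V}\dim X_i .
\]
Hence some $l$ with $j<l\leq j'$ satisfies the inequality in (2). As $j$ was arbitrary, there are infinitely many such $l$.
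\end{proof}

\section{Families of modules and finiteness of ICE-closed subcategories}\label{sec:5}
We call a subcategory $\CC$ \emph{wild} if there is a functor $\Mod k\langle t_1,t_2\rangle\to\CC$ which preserves indecomposability, reflects isomorphism classes, and is given by tensoring with a bimodule that is free of finite rank over $k\langle t_1,t_2\rangle$. The following standard construction gives a controlled embedding in the sense of Ringel and Han \cite{Han}.

\begin{lemma}\label{lem:embed}
Let $\CC$ be closed under extensions. Let $B$ and $X$ be bricks in $\CC$ with $\Hom_\Lambda(B,X)=0$ and $\ext^1(X,B)>n$, and put $R=k\langle t_1,\dots,t_n\rangle$. Then there is a functor $F\colon\Mod R\to\CC$, given by tensoring with a bimodule that is free of finite rank over $R$, with the following properties.
\begin{enumerate}
\item There are natural exact sequences $0\to V\otimes_kB\to FV\to V\otimes_kX\to0$.
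\item $\Hom_\Lambda(FV,FV')=F\Hom_R(V,V')\oplus[B](FV,FV')$.
\item The maps in $[B](FV,FV')$ vanish on $V\otimes_kB$ and have image in $V'\otimes_kB$.
\end{enumerate}
In particular, $F$ induces a fully faithful functor to $\CC/[B]$, preserves indecomposability and reflects isomorphism classes.
\end{lemma}
\begin{proof}
Choose cocycles representing linearly independent classes $\xi_0,\dots,\xi_n\in\Ext^1_\Lambda(X,B)$, and put $t_0=1$. Let $FV$ be the extension of $V\otimes X$ by $V\otimes B$ defined by the cocycle $\sum_st_s\otimes\xi_s$, where $t_s$ denotes its action on $V$. This defines a functor of the stated form, and it satisfies (1).

Let $\varphi\colon FV\to FV'$ be a map. Since $\Hom_\Lambda(B,X)=0$, it sends $V\otimes B$ into $V'\otimes B$. Since $B$ and $X$ are bricks, it induces maps $\beta\otimes1_B$ and $\alpha\otimes1_X$ on the end terms, for linear maps $\alpha,\beta\colon V\to V'$. Comparing extension classes gives $\beta t_s=t_s\alpha$ for all $s$. The case $s=0$ gives $\alpha=\beta$, and the other cases say that $\alpha$ is $R$-linear. So $\varphi-F\alpha$ vanishes on $V\otimes B$ and has image in $V'\otimes B$. In particular it lies in $[B]$.

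Conversely, if $\varphi\in[B]$, then its image lies in $V'\otimes B$, so $\alpha=0$. This proves (2) and (3). By (3), the composite of two maps in $[B]$ between objects of the form $FV$ is zero. Together with (2), this gives the last assertion.
\end{proof}

\begin{corollary}\label{cor:family}
Let $\CC$ be a doubly functorially finite ICE-closed subcategory which is brick-discrete and contains infinitely many bricks. Then infinitely many bricks $B\in\CC$ have both of the following properties.
\begin{enumerate}
\item For every $n$ there is a fully faithful functor $\Mod k\langle t_1,\dots,t_n\rangle\to\CC/[B]$.
\item There is $c>0$ such that, for infinitely many $d$, there is a family $(M_a)_{a\in k^n}$ of pairwise non-isomorphic $d$-dimensional indecomposable modules in $\CC$ with $n\geq cd$, in which every non-isomorphism $M_a\to M_b$ has rank at most $\dim B$.
\end{enumerate}
Moreover, $\CC$ is wild.
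\end{corollary}
\begin{proof}
Take $B=X_l$ for an index $l$ as in Theorem \ref{thm:main}(2). There are $c'>0$ and bricks $X\in\CC$ of arbitrarily large dimension with $\Hom_\Lambda(B,X)=0$ and $\ext^1(X,B)\geq c'\dim X$. Lemma \ref{lem:embed} now gives (1) and the wildness of $\CC$.

For (2), put $n=\ext^1(X,B)-1$, and let $M_a$ be the image under $F$ of the one-dimensional module corresponding to $a\in k^n$. It has dimension $d=\dim X+\dim B$, and $n\geq c'd/2$ when $\dim X$ is large. By parts (2) and (3) of the lemma, every non-isomorphism $M_a\to M_b$ has image in the submodule $B$ of $M_b$.
\end{proof}

\begin{corollary}\label{cor:nonwild}
Let $\CC$ be a doubly functorially finite ICE-closed subcategory which is not wild. If $\CC$ contains infinitely many bricks, then it contains infinitely many bricks of the same dimension.
\end{corollary}

This is immediate from Corollary \ref{cor:family}. It applies in particular to $\Mod\Lambda$ for a tame algebra $\Lambda$, which is not wild by Drozd's theorem \cite{Dr}.

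We can now say when the set counted in \cite{En} is finite, for an arbitrary algebra.

\begin{corollary}\label{cor:finite}
For a doubly functorially finite ICE-closed subcategory $\CC$, for instance $\CC=\Mod\Lambda$, the following are equivalent.
\begin{enumerate}
\item $\CC$ contains only finitely many ICE-closed subcategories.
\item $\CC$ contains only finitely many bricks.
\item $\CC$ is brick-discrete, and for all but finitely many bricks $B\in\CC$, the number $\ext^1(X,B)$ is bounded as $X$ runs over the bricks in $\CC$ with $\Hom_\Lambda(B,X)=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) $\Rightarrow$ (2): For a brick $B\in\CC$, the category $\Filt(B)$ is a wide subcategory contained in $\CC$, and $B$ is its only simple object. So different bricks give different ICE-closed subcategories.

(2) $\Rightarrow$ (1): A nonzero module $M$ which is not a brick has a nonzero non-invertible endomorphism $e$. It is an extension of $\coker e$ by $\im e$, and these are smaller modules lying in every ICE-closed subcategory which contains $M$. By induction, an ICE-closed subcategory is the extension closure of its bricks.

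(2) $\Rightarrow$ (3) is trivial, and (3) $\Rightarrow$ (2) follows from Theorem \ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:limit}
The modules $M_a$ in Corollary \ref{cor:family} have endomorphism ring $k\oplus\Hom_\Lambda(X,B)$. They fail to be bricks exactly because of the maps $X\to B$. The full conjecture would follow if $X$ and $B$ could be chosen with no such maps, and our argument does not achieve this.

Any argument for the full conjecture along these lines has to use more than a single pair $(X,B)$. To see this, let $\Lambda$ have radical square zero, and let its quiver have $r$ loops at a vertex $1$ and one arrow $1\to2$. If a loop acts nontrivially on a module, then the simple module $S_1$ occurs in both its top and its socle, so the module is not a brick. Thus the only bricks are $S_1$, $S_2$ and the module $X$ of length two with top $S_1$ and socle $S_2$. Nevertheless $\Hom_\Lambda(S_1,X)=0$ and $\ext^1(X,S_1)=r$. So it is the unboundedness in Theorem \ref{thm:A}(2) which separates the algebras with infinitely many bricks from the others.
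\end{remark}

\begin{thebibliography}{DIRRT}
\bibitem[AIR]{AIR} T. Adachi, O. Iyama, I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014), 415--452.
\bibitem[As]{Asai} S. Asai, \emph{Semibricks}, Int. Math. Res. Not. (2020), 4993--5054.
\bibitem[AI]{AI} S. Asai, O. Iyama, \emph{Semistable torsion classes and canonical decompositions in Grothendieck groups}, Proc. Lond. Math. Soc. 129 (2024), e12639.
\bibitem[ASS]{ASS} I. Assem, D. Simson, A. Skowro\'nski, \emph{Elements of the representation theory of associative algebras, Vol.~1}, Cambridge University Press, 2006.
\bibitem[DIJ]{DIJ} L. Demonet, O. Iyama, G. Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019), 852--892.
\bibitem[DIRRT]{DIRRT} L. Demonet, O. Iyama, N. Reading, I. Reiten, H. Thomas, \emph{Lattice theory of torsion classes: beyond $\tau$-tilting theory}, Trans. Amer. Math. Soc. Ser. B 10 (2023), 542--612.
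\bibitem[Dr]{Dr} Yu. A. Drozd, \emph{Tame and wild matrix problems}, Lecture Notes in Math. 832, Springer, 1980, 242--258.
\bibitem[En1]{En} H. Enomoto, \emph{Rigid modules and ICE-closed subcategories in quiver representations}, J. Algebra 594 (2022), 364--388.
\bibitem[En2]{En2} H. Enomoto, \emph{Monobrick, a uniform approach to torsion-free classes and wide subcategories}, Adv. Math. 393 (2021), 108113.
\bibitem[ES]{ES} H. Enomoto, A. Sakai, \emph{ICE-closed subcategories and wide $\tau$-tilting modules}, Math. Z. 300 (2022), 541--577.
\bibitem[Fe]{Fei} J. Fei, \emph{Tropical $F$-polynomials \& general presentations}, J. Lond. Math. Soc. 107 (2023), 2079--2120.
\bibitem[GL]{GL} M. Garcia, L. Lavou\'e, \emph{Brick-finite skew-gentle algebras are representation-finite}, arXiv:2601.01744.
\bibitem[Ha]{Han} Y. Han, \emph{Controlled wild algebras}, Proc. London Math. Soc. 83 (2001), 279--298.
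\bibitem[Mo]{Mou} K. Mousavand, \emph{$\tau$-tilting finiteness of non-distributive algebras and their module varieties}, J. Algebra 608 (2022), 673--690.
\bibitem[MP1]{MP1} K. Mousavand, C. Paquette, \emph{A proof of the second brick-Brauer--Thrall conjecture for $E$-infinite algebras}, arXiv:2609.31417.
\bibitem[MP2]{MP2} K. Mousavand, C. Paquette, \emph{Brick infinite algebras admit infinitely many non-$\tau$-rigid bricks}, arXiv:2606.27063.
\bibitem[MP3]{MPs} K. Mousavand, C. Paquette, \emph{On the bricks (Schur representations) of finite dimensional algebras}, arXiv:2508.11789.
\bibitem[Pf]{Pf} C. Pfeifer, \emph{Remarks on $\tau$-tilted versions of the second Brauer--Thrall conjecture}, arXiv:2308.09576.
\bibitem[Sc]{Sch} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992), 46--64.
\bibitem[STV]{STV} S. Schroll, H. Treffinger, Y. Valdivieso, \emph{On band modules and $\tau$-tilting finiteness}, Math. Z. 299 (2021), 2405--2417.
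\bibitem[Sm]{Sm} S. O. Smal\o, \emph{Torsion theories and tilting modules}, Bull. London Math. Soc. 16 (1984), 518--522.
\end{thebibliography}
\end{document}
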